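\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Norm}{Norm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Effective $S$-unit equations]{Effective $S$-unit equations in any number of terms : the exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the solutions of $n$-term $S$-unit equations, uniformly in $S$ and in the field, with the best possible exponent $n-1$ on the coefficients and the exponent $\binom{n-1}{2}$ on $S$ and the discriminant. For $n\le 6$, we show that the optimal exponent on $S$ and the discriminant is the same as over function fields. The arithmetic input is the recently announced effective form of Vojta's inequality.
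\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\Qb$ be a number field, $S$ a finite set of places of $K$ containing the infinite ones, and $a_1,\dots,a_n\in K^*$. We consider the equation
\begin{equation}\label{unit}
a_1u_1+\cdots+a_nu_n=0
\end{equation}
in $S$-units $u_i$, and call a solution \emph{nondegenerate} if no nonempty proper subsum vanishes. Evertse \cite{Ev} and van der Poorten and Schlickewei \cite{PS} proved, ineffectively, that there are finitely many such solutions up to scaling. Linear forms in logarithms give height bounds when $n=3$. Under the restriction $|S|\le3$, Vojta \cite{V83} extended these to $n=4$, and Bajpai and Bennett \cite{BB} to $n=5$, by merging two terms that have comparable size at every place.

In December 2026, OpenAI \cite{OAI} announced a proof of Vojta's conjecture with truncated counting functions \cite{V98}, in effective form. A version with explicit bounds was formalized by Alp\"oge and collaborators \cite{AAC}. Descending through the exceptional subvarieties then gives computable bounds for nondegenerate sums of any length; see Goel \cite{Go}, Kravatskiy \cite{Kr} and, for a related argument with derivations, He and Jian \cite{HJ}. The development \cite{AAC} also contains a bound for such sums in terms of their conductor and discriminant. (We know \cite{AAC} and \cite{Go} through the account in \cite[Appendix A]{Kr}, which records no exponents.)

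What remains is to find the true shape of the bound. The descent by itself produces exponents that depend on the subvarieties it happens to meet. Over function fields, on the other hand, Voloch \cite{Vol} and Brownawell and Masser \cite{BM} obtained the explicit exponent $\binom{n-1}2$. We prove the arithmetic counterpart of their theorem, together with the optimal dependence on the coefficients. Write $h$ for the absolute logarithmic projective height, $\Delta_K$ for the discriminant, and
\[
\lambda(\p)=\frac{\log\Norm\p}{[K:\Q]},\qquad \sigma(S)=\sum_{\p\in S\text{ finite}}\lambda(\p),\qquad \delta_K=\frac{\log|\Delta_K|}{[K:\Q]}.
\]

\begin{theorem}\label{main}
Given $n\ge3$, $d\ge1$ and a rational $\epsilon>0$, one can compute a constant $C=C(n,d,\epsilon)$ with the following property. For every $K$ of degree at most $d$, every $S$ and all $a_1,\dots,a_n\in K^*$, the nondegenerate solutions of \eqref{unit} satisfy
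\[
h(u)\le(n-1+\epsilon)\,h(a)+\left(\binom{n-1}{2}+\epsilon\right)\big(\sigma(S)+\delta_K\big)+C.
\]
\end{theorem}

The factor $n-1$ cannot be lowered for any $n$, $K$ and $S$ with $|S|\ge2$. For fixed $K$ and $S$ it already follows, ineffectively, from \cite[Theorem 2]{Ev}; here the constant is independent of $S$ and depends on $K$ only through its degree. For $n=3$ and $n=4$, the factors in front of $\sigma(S)$ and $\delta_K$ are also best possible. For five terms we obtain
\[
h(u)\le(4+\epsilon)h(a)+(6+\epsilon)(\sigma(S)+\delta_K)+C
\]
for all $S$, whereas \cite{BB} treats $|S|\le3$ and coefficients with $h(a)\ll\log h(u)$.

Theorem \ref{main} comes from an inequality for arbitrary solutions of
\begin{equation}\label{sum}
x_1+\cdots+x_n=0,\qquad x_i\in K^*.
\end{equation}
For a prime $\p$, let $e(\p)$ be the vector with entries $e_i=\ord_\p x_i-\min_j\ord_\p x_j$. Put $|e|=\sum_ie_i$ and
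\[
w_q(e)=\max_{i_1,\dots,i_q\text{ distinct}}\ \sum_{l=1}^q\min\{l,e_{i_l}\}.
\]
Thus $w_q$ is nondecreasing in $q$, and $w_q(e)\le\min\{|e|,\binom{q+1}2\}$.

\begin{theorem}\label{cartan}
Let $n\ge3$, $d\ge1$, $1\le r\le n-2$ and $q=n-1-r$, and let $\epsilon>0$ be rational. One can compute a constant $C$ and a Zariski closed set $T\subset\PP^{n-1}_{\Qb}$ of dimension less than $r$, empty if $r=1$, such that
\begin{equation}\label{cartan-eq}
(1-\epsilon)\,h(x)\le\sum_\p w_q(e(\p))\,\lambda(\p)+\binom{q+1}{2}\delta_K+C
\end{equation}
for every nondegenerate solution $x\notin T$ of \eqref{sum} in a field $K$ of degree at most $d$.
\end{theorem}

The case $r=n-2$ is Vojta's inequality for the hyperplane \eqref{sum}. The case $r=1$, which has no exceptions, is an arithmetic form of Cartan's truncated second main theorem \cite{Ca} for this equation. It shows that coprime integers forming a nondegenerate solution satisfy
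\[
\max|x_i|\ll_{n,\epsilon}\operatorname{rad}(x_1\cdots x_n)^{\binom{n-1}2+\epsilon},
\]
and that the exponent drops to $n-2+\epsilon$ if they are pairwise coprime. For $n=4$, the first of these bounds is the $n$-conjecture of Browkin and Brzezi\'nski \cite{BrBr}, who proposed the exponent $2n-5+\epsilon$.

To discuss the optimal exponent, put $\cond(x)=\sum_{e(\p)\ne0}\lambda(\p)$. Let $\kappa_n$ be the infimum of those $c$ for which, for each $d$,
\begin{equation}\label{nconj}
h(x)\le c\,(\cond(x)+\delta_K)+O_{n,d,c}(1)
\end{equation}
holds for all nondegenerate solutions of \eqref{sum} in fields of degree at most $d$. Its function field analogue is the least number $c_n$ such that
\[
\deg(y_1:\cdots:y_n)\le c_n\,(2g-2+|\Sigma|)
\]
whenever $y_1,\dots,y_n$ are $\Sigma$-units on a smooth projective curve of genus $g$ over $\Qb$, not all proportional, whose sum vanishes nondegenerately. It is known \cite{BM,BrBr,Vol} that $2n-5\le c_n\le\binom{n-1}2$.

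\begin{theorem}\label{optimal}
For $n\ge3$ we have $c_n\le\kappa_n\le\max\{c_n,\binom{n-2}2\}$. In particular,
\[
\kappa_n=c_n\qquad\text{for }3\le n\le6.
\]
For rational $c>\max\{c_n,\binom{n-2}2\}$, the constant in \eqref{nconj} is computable.
\end{theorem}

All of our upper bounds rest on the main theorem of \cite{OAI}, stated below as Theorem \ref{vojta}. This is a recent preprint, which we use as a black box. A reader who prefers to regard it as a conjecture should read those bounds as its consequences. The lower bounds do not use it.

The paper is organized as follows. In Section \ref{tensors}, we extend Vojta's inequality from the canonical bundle to logarithmic tensors, by means of a theorem of Campana and P\u aun on foliations. In Section \ref{nterm}, we apply this to a Wronskian and prove Theorems \ref{main} and \ref{cartan}. Section \ref{lower} contains the lower bounds, and Section \ref{fivesix} completes the proof of Theorem \ref{optimal}.

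\section{Heights and logarithmic tensors}\label{tensors}

\subsection{Technical preliminaries}
We normalize absolute values so that the product formula holds and $\log|x|_\p=-\lambda(\p)\ord_\p x$. Then $h(x)=\sum_v\log\lVert x\rVert_v$, where $\lVert x\rVert_v=\max_i|x_i|_v$.

Throughout this section, $X$ is a smooth irreducible projective variety of dimension $r\ge 1$ over $\Qb$, $A$ is an ample divisor, and $D=\sum_jE_j$ is a reduced simple normal crossings divisor with irreducible components $E_j$. We write $\Omega=\Omega^1_X(\log D)$. Fix a field of definition $K_0$, height functions $h_L$, and integral models away from finitely many rational primes. For $K\supset K_0$, an effective divisor $G$ and $P\in X(K)\setminus G$, let $t_\p(G,P)$ be the intersection multiplicity of $P$ and $G$ at $\p$. Put
\[
N(G,P)=\sum_\p t_\p(G,P)\lambda(\p),\qquad N^{(1)}(G,P)=\sum_{t_\p(G,P)>0}\lambda(\p),
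\]
omitting the excluded primes. Then $N^{(1)}(G,P)\le N(G,P)\le h_G(P)+O(1)$.

We fix a bound on $[K:\Q]$. An inequality holds \emph{generically} if it holds for all such $K$ and all $P\in X(K)$ outside a computable proper closed subset, with a computable $O(1)$. Resolution of singularities, normalization, irreducible decomposition and the height machine are all algorithmic over $\Qb$. Other objects that are known to exist, and whose defining properties can be checked, are found by enumeration.

When new data require a larger field $K_0$, we replace $K$ by $KK_0$ without comment. The degree stays bounded and $\delta_K$ grows by at most $\delta_{K_0}$. Truncated sums, such as $N^{(1)}$ or the sum in \eqref{cartan-eq}, change by $O(1)$, since only primes ramified in $K_0$ are affected.

\begin{theorem}[OpenAI {\cite[Theorem A]{OAI}}]\label{vojta}
For every rational $\epsilon>0$, generically
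\[
h_{K_X+D}(P)\le N^{(1)}(D,P)+\delta_K+\epsilon h_A(P)+O(1).
\]
\end{theorem}

This is the effective form of \cite[Conjecture 2.3]{V98}, where $K=K_0(P)$. The case of a larger $K$ follows, because $N^{(1)}(D,P)+\delta_K$ does not decrease under field extension: a prime with ramification index $e$ divides the different at least $e-1$ times.

We also need slopes of orbifold cotangent bundles. Let $\theta_j\in[0,1]$ be rational numbers, and let $z_1,\dots,z_r$ denote local coordinates at the generic point of $E_j$, with $E_j=\{z_1=0\}$. There is a finite Galois cover $\pi:X'\to X$ over $\Qb$, with $X'$ smooth, carrying an invariant vector bundle $\cG\subset\pi^*\Omega$ that equals $\pi^*\Omega$ away from $D$ and has the frame
\begin{equation}\label{frame}
z_1^{\theta_j}\,dz_1/z_1,\ dz_2,\ \dots,\ dz_r
\end{equation}
above the generic point of $E_j$. Here $z_1^{\theta_j}$ stands for a function on $X'$ of the indicated order. This is the cotangent bundle of the pair $(X,\sum(1-\theta_j)E_j)$; see \cite[\S5]{CP}.

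A class $\alpha\in N_1(X)_{\mathbb R}$ is \emph{movable} if it is nonnegative on effective divisors. Given such a class, we compute degrees and slopes of sheaves on $X'_\C$ against $\pi^*\alpha/\deg\pi$.

\begin{theorem}[Campana--P\u aun {\cite[\S2 and Theorem 1.4]{CP}}; see also \cite{GKP}]\label{cp}
The bundle $\cG$ has a unique Harder--Narasimhan filtration, and $\mu_{\max}(\cG^{\otimes m})=m\,\mu_{\max}(\cG)$. Suppose that $\cF\subset\cG^\vee$ is a nonzero, proper, saturated, Galois invariant subsheaf with
\[
\mu_{\min}(\cF)>\max\{0,\tfrac12\mu_{\max}(\cG^\vee/\cF)\}.
\]
Then, on a dense open set, $\cF$ is the pull-back of a foliation on $X_\C$ with algebraic leaves.
\end{theorem}

Now let $H$ be a divisor on $X$, let $m\ge0$, and let
\[
\Phi:\mathcal O(H)\longrightarrow\det\Omega\otimes\Omega^{\otimes m}
\]
be a nonzero homomorphism. At the generic point of $E_j$, expand the image of a generator of $\mathcal O(H)$ in the frame $dz_1/z_1,dz_2,\dots,dz_r$. To each nonzero coefficient attach a pair $(b,o)$. Here $o\ge0$ is its order along $E_j$, and $b$ is the number of factors $dz_1/z_1$ in the corresponding basis tensor, including the one in $\det\Omega$. Define
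\[
\psi_j(t,\nu)=\max_{(b,o)}\,(b\nu-ot).
\]
This function is subadditive, positively homogeneous, Lipschitz, and nonincreasing in $t$. The main result of this section is the following.

\begin{theorem}\label{transfer}
For every rational $\epsilon>0$, generically
\[
h_H(P)\le\sum_j\ \sum_{t_\p(E_j,P)>0}\psi_j\big(t_\p(E_j,P),1\big)\lambda(\p)+(m+1)\delta_K+\epsilon h_A(P)+O(1).
\]
\end{theorem}

\subsection{Forms coming from a quotient}
Let $f=(f_1,\dots,f_s)$, with $s\ge1$, be algebraically independent elements of $\Qb(X)$, and put $\omega=df_1\wedge\cdots\wedge df_s$. Let $L_f$ be the divisor of $\omega$ as a rational section of $\bigwedge^s\Omega$. If $g$ is a local equation of $L_f$, then $\omega/g$ is a regular section of $\bigwedge^s\Omega$. Let $J_f$ be the set of $j$ such that $\omega/g$, viewed as an ordinary form, has a pole along $E_j$. The geometry in the next lemma is that of Campana's orbifold base \cite{Cam}.

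\begin{lemma}\label{quotient}
For every rational $\epsilon>0$, generically
\[
h_{L_f}(P)\le\sum_{j\in J_f}N^{(1)}(E_j,P)+\delta_K+\epsilon h_A(P)+O(1).
\]
\end{lemma}

\begin{proof}
Removing from $D$ the components with $j\notin J_f$ does not change $L_f$, so we may assume that there are none.

Take a smooth projective model $X_0\to X$ on which $f$ is a morphism to $\PP^s$. Let $Y_0\subset\PP^s$ be the complement of a hypersurface, chosen so that $f$ is smooth over $Y_0$ and each component of the preimage of $D$ has image either dense or disjoint from $Y_0$. By flattening \cite{RG} and resolution, there is a smooth projective $Y\to\PP^s$, an isomorphism over $Y_0$, such that $B=Y\setminus Y_0$ is a simple normal crossings divisor and the strict transform of $X_0$ is flat over $Y$. Let $X_1$ be the normalization of this transform, with maps $\mu:X_1\to X$ and $f:X_1\to Y$. The fibres of $f$ are equidimensional, so every prime divisor $G$ of $X_1$ maps onto $Y$ or onto a divisor.

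Take $K_Y$ to be the divisor of $\omega$ on $Y$, and put $R=f^*(K_Y+B)-\mu^*L_f$. If $\omega_Y$ generates $\Omega_Y^s(\log B)$ near the generic point of $f(G)$, then
\[
\mu^*(\omega/g)=\gamma\, f^*\omega_Y,
\]
where $\gamma$ is a local equation of $R$. The left side has at most a logarithmic pole along $G$, and it is regular there if $\mu(G)\not\subset D$. There are three cases.

\emph{Case 1: $f(G)=Y$.} Then $f^*\omega_Y$ restricts to a nonzero form on $G$, whence $\ord_G\gamma\ge0$.

\emph{Case 2: $f(G)$ is a divisor not contained in $B$.} By the choice of $Y_0$, the map $f$ is smooth at the generic point of $G$, and $\mu(G)\not\subset D$. So $f^*\omega_Y$ is regular and nonvanishing there, and again $\ord_G\gamma\ge0$.

\emph{Case 3: $f(G)$ is a component of $B$.} Write $\omega_Y=(dy_1/y_1)\wedge dy_2\wedge\cdots\wedge dy_s$, with $f(G)=\{y_1=0\}$. The residue of $f^*\omega_Y$ along $G$ is $\ord_G(y_1)\,dy_2\wedge\cdots\wedge dy_s|_G$, which is nonzero. Hence $\ord_G\gamma\ge0$, with strict inequality unless $\mu(G)\subset D$.

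It follows that $R$ is effective and that $f^*B\le k(R+\mu^*D)$ for some integer $k$. Thus, outside finitely many primes, $f(P)$ can meet $B$ only where $P$ meets $R$ or $D$. Generically, therefore,
\[
N^{(1)}(B,f(P))\le h_R(P)+N^{(1)}(D,P)+O(1).
\]
Apply Theorem \ref{vojta} to $(Y,B)$ at $f(P)$ and subtract $h_R(P)$. Since an ample height of $f(P)$ is generically at most a constant multiple of $h_A(P)$, up to $O(1)$, the lemma follows.
\end{proof}

\subsection{A numerical inequality}

\begin{lemma}\label{numerical}
Let $\alpha$ be movable, and let $\nu_j$ and $\rho$ be real numbers with $0\le\nu_j\le E_j\cdot\alpha$ and $\rho\ge0$. Suppose that
\begin{equation}\label{hyp}
L_f\cdot\alpha\le\sum_{j\in J_f}\nu_j+\rho\qquad\text{for every }f.
\end{equation}
Then $H\cdot\alpha\le\sum_j\psi_j(E_j\cdot\alpha,\nu_j)+(m+1)\rho$.
\end{lemma}

\begin{proof}
Write $\nu_j=\theta_j\,E_j\cdot\alpha$ with $\theta_j\in[0,1]$. Increasing the $\theta_j$ preserves the hypotheses, so by continuity we may suppose that they are rational. Form the bundle $\cG$, and let $\cG_f$ be the saturated subsheaf spanned generically by $df_1,\dots,df_s$.

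Expand $\omega/g$ in the frame \eqref{frame}. Measured relative to $z_1$, the least order of a coefficient is $-\theta_j$ if $j\in J_f$, and $0$ otherwise. Hence, by \eqref{hyp},
\begin{equation}\label{degGf}
\deg\cG_f=L_f\cdot\alpha-\sum_{j\in J_f}\nu_j\le\rho.
\end{equation}
Taking $f$ to be a transcendence basis gives $\deg\cG\le\rho$.

We claim that also $\mu_{\max}(\cG)\le\rho$. We may assume that $\mu_{\max}(\cG)>0$. Let $\cG_+$ be the largest step of the Harder--Narasimhan filtration whose graded pieces all have nonnegative slope, so that $\mu_{\max}(\cG)\le\deg\cG_+$. If $\cG_+=\cG$, we are done. Otherwise, $\cF=(\cG/\cG_+)^\vee$ is saturated and Galois invariant, with
\[
\mu_{\min}(\cF)>0\ge\mu_{\max}(\cG^\vee/\cF).
\]
By Theorem \ref{cp}, $\cG_+$ is spanned generically by the differentials of some $f_1,\dots,f_s\in\C(X)$, which we may take to be algebraically independent. By uniqueness of the filtration, $\cG_+$ is invariant under $\operatorname{Aut}(\C/\Qb)$ and so is defined over $\Qb$. A general specialization of the coefficients of the $f_i$ thus allows us to take $f_i\in\Qb(X)$. Then $\cG_+=\cG_f$, and the claim follows from \eqref{degGf}.

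In the frame \eqref{frame}, a coefficient of $\Phi$ of type $(b,o)$ has order $o-b\theta_j\ge-\psi_j(1,\theta_j)$. So $\Phi$ embeds the line bundle $\pi^*\big(H-\sum_j\psi_j(1,\theta_j)E_j\big)$ in $\det\cG\otimes\cG^{\otimes m}$. Comparing slopes,
\[
H\cdot\alpha-\sum_j\psi_j(E_j\cdot\alpha,\nu_j)\le\deg\cG+m\,\mu_{\max}(\cG)\le(m+1)\rho.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}
We pass from Lemma \ref{numerical} to heights by compactness and a finite search; a search principle in the same spirit appears in \cite{OAI,HJ}. Introduce real unknowns $\nu_j$, $\rho$ and $\eta(L)$, the last for each divisor $L$ on $X$. Consider the following computably enumerable list of linear conditions:
\begin{enumerate}
\item[(a)] $\eta(L+L')=\eta(L)+\eta(L')$;
\item[(b)] $\eta(L)\ge0$, for $L$ linearly equivalent to an effective divisor;
\item[(c)] $0\le\nu_j\le\eta(E_j)$ and $\rho\ge0$;
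\item[(d)] $\eta(L_f)\le\sum_{j\in J_f}\nu_j+\rho+\epsilon'\eta(A)$, for each $f$ and each rational $\epsilon'>0$.
\end{enumerate}
Each single condition holds generically, up to $O(1)$, for the values
\begin{equation}\label{values}
\eta(L)=h_L(P),\qquad\nu_j=N^{(1)}(E_j,P),\qquad\rho=\delta_K.
\end{equation}
For (d), this is Lemma \ref{quotient}. We claim that finitely many of the conditions imply
\begin{equation}\label{target}
\eta(H)\le\sum_j\psi_j(\eta(E_j),\nu_j)+(m+1)\rho+\epsilon\,\eta(A).
\end{equation}

Suppose not. For each $k$, choose a solution of the first $k$ conditions that violates \eqref{target}. For each $L$, finitely many of (a) and (b) give $\eta(A)\ge0$ and $|\eta(L)|\le C_L\eta(A)$, with $C_L$ depending only on $L$. For large $k$, then, $\eta(A)=0$ would force $\eta(H)=\eta(E_j)=\nu_j=0$, and \eqref{target} would hold. We may therefore scale so that $\eta(A)=1$. Each unknown now stays bounded as $k\to\infty$; for $\rho$, this follows from the failure of \eqref{target}. A diagonal subsequence converges to a solution of all the conditions, with
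\[
\eta(H)\ge\sum_j\psi_j(\eta(E_j),\nu_j)+(m+1)\rho+\epsilon.
\]
If $L$ is numerically trivial, then $A+tL$ is ample for all $t\in\Z$, so that $1+t\eta(L)\ge0$ and hence $\eta(L)=0$. Thus $\eta(L)=L\cdot\alpha$ for a movable class $\alpha$. Letting $\epsilon'\to0$ in (d) gives \eqref{hyp}, and we contradict Lemma \ref{numerical}. This proves the claim.

Whether a given finite list implies \eqref{target} is decided by linear programming, so we can find such a list. The left side of \eqref{target} minus the right side is a minimum of finitely many linear forms. By Farkas' lemma, some convex combination of these forms is a nonnegative rational combination of the forms that the list requires to be nonpositive. Hence \eqref{target} holds generically, up to $O(1)$, for the values \eqref{values}. Finally, the properties of $\psi_j$ give
\[
\psi_j\big(h_{E_j}(P),N^{(1)}(E_j,P)\big)\le\psi_j\big(N(E_j,P),N^{(1)}(E_j,P)\big)+O(1),
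\]
and, by subadditivity, the right side is at most $\sum_{t_\p(E_j,P)>0}\psi_j(t_\p(E_j,P),1)\lambda(\p)+O(1)$. \qed

\section{$n$-term $S$-unit equations}\label{nterm}

\subsection{A Wronskian}
Call an irreducible closed subvariety $Z$ of the hyperplane $\sum x_i=0$ in $\PP^{n-1}_{\Qb}$ \emph{nondegenerate} if no nonempty proper subsum vanishes identically on it. Let $Z$ be nondegenerate of dimension $r\ge1$, and put $q=n-1-r$. Let $X\to Z$ be a resolution on which the reduced zero divisor $D=\sum E_j$ of $x_1\cdots x_n$ has simple normal crossings, and let $H$ be the pull-back of a hyperplane. Put $e(E_j)=(\ord_{E_j}x_i)_i$. This vector is nonzero, and its least entry is $0$.

The next lemma adapts the Wronskians of \cite{Ca,Vol,BM} to higher dimension. As in \cite{BM}, all linear relations among the $x_i$ are differentiated, so that no linear independence is needed.

\begin{lemma}\label{wronskian}
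There is a nonzero $\Phi:\mathcal O(H)\to\det\Omega\otimes\Omega^{\otimes m}$ such that $m+1\le\binom{q+1}2$ and
\[
\psi_j(t,1)\le w_q(t\,e(E_j))\qquad\text{for all $j$ and all integers }t\ge1.
\]
\end{lemma}

\begin{proof}
Let $F=\Qb(X)$, and let $y\in F^n$ represent the generic point of $Z$. Let $M\subset F^n$ be the subspace of vectors with sum zero, and put
\[
\mathcal R=\Big\{c\in\Qb^{\,n}:\sum c_iy_i=0\Big\}.
\]
Products of vectors and derivations of $F/\Qb$ will act coordinatewise. Let $U_{-1}$ be the $F$-span of $y$ and its first derivatives; it has dimension $r+1$. For $k\ge0$, let $U_k$ be spanned by $U_{-1}$ and all $\xi_1\cdots\xi_i(cy)$, where $c\in\mathcal R$, $0\le i\le k$ and the $\xi$'s are derivations. These are subspaces of $M$. By the Leibniz rule, they are unchanged when $y$ is rescaled.

Suppose that $U_{k+1}=U_k$ for some $k\ge1$. Then $U_k$ is stable under derivations, and so is its annihilator in $F^n$. The reduced echelon basis of the annihilator therefore consists of constant vectors. Such a vector $\beta$ satisfies $\beta\mathcal R\subset\mathcal R$. The same is then true of every polynomial in $\beta$, and hence of the indicator vector of each level set of $\beta$. Since $(1,\dots,1)\in\mathcal R$, each level set gives a vanishing subsum, so the entries of $\beta$ are all equal. Thus $U_k=M$. We conclude that
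\[
\dim U_k\ge\min\{r+k,\,n-1\}\qquad(k\ge1).
\]

Extend a basis of $U_{-1}$ to a basis of $M$ adapted to the flag $(U_k)$, using $q-1$ vectors
\[
v_l=\xi_{l,1}\cdots\xi_{l,k_l}(c^{(l)}y),\qquad 2\le l\le q,
\]
with $k_2\le\cdots\le k_q$. The vector $v_l$ has position $r+l$ in this basis, so $k_l\le l$. Put $m=\sum k_l$; then $m+1\le\binom{q+1}2$. Keep the $c^{(l)}$ and $k_l$ fixed, and let the derivations vary in
\[
\tau(y)=\det\big(y,\ \zeta_1y,\dots,\zeta_ry,\ v_2,\dots,v_q\big).
\]
The determinant is taken in $M$. Up to sign, it is obtained by deleting any one column of the matrix with these rows.

The rows of index below that of the first $v_l$ with $k_l=k$ lie in $U_{k-1}$, and there are exactly $\dim U_{k-1}$ of them. Changing $v_l$ by an element of $U_{k_l-1}$ therefore does not change $\tau(y)$. By the Leibniz rule, $\tau(y)$ is $F$-linear in each $\xi_{l,i}$, it is alternating and $F$-multilinear in the derivations $\zeta_i$, and $\tau(gy)=g^{n-1}\tau(y)$ for $g\in F^*$. It is nonzero by construction. So, for a local generator $s$ of $\mathcal O(H)$, the formula
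\[
\Phi(s)=\frac{\tau(y)}{y_1\cdots y_n},\qquad y=x/s,
\]
defines a nonzero rational homomorphism from $\mathcal O(H)$ to $\det\Omega\otimes\Omega^{\otimes m}$. It is regular outside $D$.

Consider a component $E_j=\{z_1=0\}$, and write $e=e(E_j)$. Take $s=x_{i_0}$ with $e_{i_0}=0$. Then $\Phi(s)$ is, up to sign, the determinant obtained by deleting column $i_0$ and dividing column $i$ by $y_i$. If $\partial$ is a product of coordinate derivations, exactly $b$ of which are $\partial/\partial z_1$, then
\[
\ord_{E_j}(\partial y_i/y_i)\ge-\min\{b,e_i\}.
\]
Evaluate $\Phi(s)$ on the frame $z_1\partial/\partial z_1,\partial/\partial z_2,\dots,\partial/\partial z_r$. Suppose that the first of these fields is used $b_l\le l$ times in the row $v_l$, and put $b_1=1$ to account for its use among the $\zeta_i$. By multilinearity, the value is $z_1^b$ times the value on the coordinate derivations, where $b=\sum_{l=1}^qb_l$. Expanding the determinant, we find that its order $o$ satisfies
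\[
o\ge\sum_{l=1}^q\max\{b_l-e_{i_l},0\}
\]
for some distinct indices $i_1,\dots,i_q$. In particular $o\ge0$, so $\Phi$ is regular. Moreover, for $t\ge1$,
\[
b-ot\le\sum_{l=1}^q\big(b_l-t\max\{b_l-e_{i_l},0\}\big)\le\sum_{l=1}^q\min\{b_l,te_{i_l}\}\le w_q(te).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{cartan}}
Let $Z$, $r$, $q$ and $X$ be as above. We first show that \eqref{cartan-eq} holds generically on $Z$. Put $\gamma=\binom{q+1}2$ and $\Theta=2rn\gamma/\epsilon$.

We may arrange that any two distinct components $E,E'$ of $D$ which meet satisfy
\begin{equation}\label{far}
|e(E)|+|e(E')|>\Theta.
\end{equation}
Indeed, if this fails, blow up $E\cap E'$ for a meeting pair with the least sum. That pair becomes disjoint. The new components have vector $e(E)+e(E')$, so every new meeting pair has a strictly larger sum. After finitely many steps, \eqref{far} holds.

Let $P\in X(K)$ lie over a point $x$ of the open subset of $Z$ where the resolution is an isomorphism and no coordinate vanishes. Write $t_j=t_\p(E_j,P)$. Outside a fixed finite set of rational primes, we have
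\[
e(\p)=\sum_jt_j\,e(E_j),
\]
and the components with $t_j>0$ have a common point, so that there are at most $r$ of them. Apply Theorem \ref{transfer} to the homomorphism of Lemma \ref{wronskian}. A prime with exactly one $t_j>0$ contributes at most $w_q(e(\p))\lambda(\p)$. A prime with several has $|e(\p)|>\Theta$, and contributes at most
\[
r\gamma\,\lambda(\p)\le\frac{r\gamma}{\Theta}\,|e(\p)|\,\lambda(\p).
\]
By the product formula, $\sum_\p e_i(\p)\lambda(\p)\le h(x)$ for each $i$. The primes of the second kind therefore contribute at most $\epsilon h(x)/2$ in total. Since $H$ is big, $h_A(P)$ is generically at most a constant multiple of $h(x)$, up to $O(1)$. Choosing the parameter in Theorem \ref{transfer} small enough, we obtain \eqref{cartan-eq} generically on $Z$.

Now fix $r$ as in the theorem. The right side of \eqref{cartan-eq} is nondecreasing in $q$. So the inequality, with $q=n-1-r$, holds generically on every nondegenerate $Z$ of dimension at least $r$. We finish by the usual descent on exceptional sets (compare \cite{Go,Kr}). Start with the hyperplane itself, and compute the components of its exceptional set. Discard the degenerate ones, which contain no nondegenerate solution, and repeat the argument on each remaining component of dimension at least $r$. The dimension drops at each step, so the process ends. The components left over form $T$. If $r=1$, then $T$ is finite, and we remove it by enlarging $C$. \qed

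\subsection{Proof of Theorem \ref{main}}
Put $x_i=a_iu_i$ and $\gamma=\binom{n-1}2$. Apply Theorem \ref{cartan} with $r=1$ and a small parameter $\epsilon'$. Using $w_q\le\gamma$ on $S$ and $w_q(e)\le|e|$ elsewhere, we get
\[
(1-\epsilon')h(x)\le\sum_{\p\notin S}|e(\p)|\lambda(\p)+\gamma(\sigma(S)+\delta_K)+C.
\]
For $v\notin S$ we have $|x_i|_v=|a_i|_v$. By the product formula for the $a_i$, it follows that
\[
\sum_{\p\notin S}|e(\p)|\lambda(\p)-h(x)=(n-1)\sum_{v\notin S}\log\lVert a\rVert_v+\sum_{v\in S}\Big(\sum_i\log|a_i|_v-\log\lVert x\rVert_v\Big).
\]
For $v\in S$, choose $i_0$ with $|u_{i_0}|_v=\lVert u\rVert_v$. Then $\lVert x\rVert_v\ge|a_{i_0}|_v\lVert u\rVert_v$, so the last bracket is at most $(n-1)\log\lVert a\rVert_v-\log\lVert u\rVert_v$. The whole expression is therefore at most $(n-1)h(a)-h(u)$, and
\[
h(u)\le(n-1)h(a)+\gamma(\sigma(S)+\delta_K)+\epsilon'h(x)+C.
\]
Since $h(x)\le h(a)+h(u)$, the theorem follows on taking $\epsilon'$ small enough. \qed

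\section{The $n$-conjecture : lower bounds}\label{lower}

\begin{prop}\label{sharp}
In Theorem \ref{main}, the factor $n-1$ cannot be lowered, even if $K$ and $S$ are fixed with $|S|\ge2$ and $C$ may depend on them. The factor in front of $\sigma(S)$ cannot be taken below $2n-5$, nor, when $d\ge2$, can the factor in front of $\delta_K$.
\end{prop}

\begin{proof}
Let $t$ run over the powers of an $S$-unit of infinite order, and take
\[
u=(1,t,\dots,t^{n-1}),\qquad a=(-t,1-t,\dots,1-t,1).
\]
The sum \eqref{unit} telescopes to zero. In a subsum with indicator vector $(c_i)$, the coefficient of $t^i$ is $c_{i+1}-c_i$. So the solution is nondegenerate for all but finitely many $t$. We have $h(u)=(n-1)h(t)$ and $h(a)\le h(t)+\log2$, which proves the first assertion.

For the others, we use the identity of Browkin and Brzezi\'nski \cite{BrBr}. With $m=2n-5$,
\begin{equation}\label{identity}
t^m+(1-t)^m=\sum_{j=0}^{n-3}(-1)^j\frac{m}{m-j}\binom{m-j}{j}\big(t(1-t)\big)^j.
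\end{equation}
This has $n$ terms. Those other than $(1-t)^m$ have distinct degrees, so no nonempty proper subsum vanishes identically. When $t$ and $1-t$ are $S$-units, it gives, with finitely many exceptions, a nondegenerate solution with fixed coefficients and $h(u)\ge m\,h(t)$.

For $t=2^k$ and $K=\Q$, we may take $\sigma(S)\le h(t)+\log2$. For $t^2-t=2^k$ and $K=\Q(t)$, we may take $\sigma(S)\le\log2$, while $\delta_K\le\frac12\log(1+2^{k+2})=h(t)+O(1)$.
\end{proof}

Note that $2n-5=\binom{n-1}2$ for $n=3$ and $n=4$, and that \eqref{identity} also shows $c_n\ge2n-5$. We next show that every function field example gives rise to arithmetic ones.

\begin{prop}\label{curves}
We have $\kappa_n\ge c_n$.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_n$ be $\Sigma$-units on a curve $Y$, as in the definition of $c_n$, all defined over $K_0$. Let $\varphi=y_i/y_j$ be a nonconstant ratio, and let $\Sigma_0\subset\Sigma$ be its set of zeros and poles. The zero divisor $R$ of $d\varphi/\varphi$ is linearly equivalent to $K_Y+\Sigma_0$. For large $k$, choose $P$ with $\varphi(P)=2^k$, and put $K=K_0(P)$ and $x=(y_i(P))_i$. The degree of $K$ is bounded, $x$ is nondegenerate, and $h(x)\to\infty$.

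Outside finitely many rational primes, $\varphi$ extends to a finite morphism of smooth models, and $P$ does not meet $\Sigma_0$. Hence
\[
\cond(x)\le h_{\Sigma-\Sigma_0}(P)+O(1).
\]
At such a prime $\p$ of $K$, let $z$ be a local parameter of the model at the reduction of $P$. Work over the completed maximal unramified extension of the corresponding completion of $K_0$. The value $z(P)$ generates the local field of $P$, and it is a zero of the integral power series $\varphi(z)-2^k$. By Weierstrass preparation, the different of $K/K_0$ at $\p$ divides $\varphi'(z(P))$, which has order $t_\p(R,P)$. The remaining primes contribute $O(1)$ to $\delta_K$, as the degree is bounded. Thus $\delta_K\le h_R(P)+O(1)$, and
\[
\cond(x)+\delta_K\le h_{K_Y+\Sigma}(P)+O(1).
\]
As $k\to\infty$, the ratio $h(x)/h_{K_Y+\Sigma}(P)$ tends to $\deg(y_1:\cdots:y_n)/(2g-2+|\Sigma|)$. The supremum of these quotients is $c_n$.
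\end{proof}

\section{The $n$-conjecture : five and six terms}\label{fivesix}

We complete the proof of Theorem \ref{optimal}. Let $c>\max\{c_n,\binom{n-2}2\}$ be rational. If $n\ge4$, Theorem \ref{cartan} with $r=2$ gives
\[
(1-\epsilon)h(x)\le\binom{n-2}2(\cond(x)+\delta_K)+C
\]
outside a computable closed set of dimension at most $1$. For small $\epsilon$, this implies \eqref{nconj}. If $n=3$, the hyperplane is itself a curve. In either case, it remains to treat finitely many nondegenerate curves $Z$.

Let $Y$ be the normalization of such a curve, $\Sigma$ the set of zeros of $x_1\cdots x_n$ on $Y$, and $H$ the pull-back of a hyperplane. By the definition of $c_n$, the divisor $c(K_Y+\Sigma)-H$ has positive degree. We can therefore find a positive rational $c'<c$ for which $c'(K_Y+\Sigma)-H$ is ample. For $P$ above $x$ we have $N^{(1)}(\Sigma,P)\le\cond(x)+O(1)$. So Theorem \ref{vojta} gives, outside a computable finite set,
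\[
h(x)\le c'\,h_{K_Y+\Sigma}(P)+O(1)\le c'\big(\cond(x)+\delta_K+\epsilon h(x)\big)+O(1).
\]
Taking $\epsilon$ small and absorbing the finite set into the constant, we obtain \eqref{nconj} on $Z$.

Together with Proposition \ref{curves}, this proves the two inequalities of Theorem \ref{optimal}. For $n\le6$ we have $\binom{n-2}2\le2n-5\le c_n$, whence $\kappa_n=c_n$. \qed

\section{Concluding remarks}

We have not determined the numerical value of the best exponent of $S$ when $n\ge5$. Theorem \ref{optimal} gives $5\le\kappa_5=c_5\le6$ and $7\le\kappa_6=c_6\le10$, so that for five and six terms what is left is purely a question about algebraic curves. For five terms, indeed, all solutions that violate \eqref{nconj} with $c=3+\epsilon$ lie on a computable finite union of curves. We do not know whether $\kappa_n=c_n$ for $n\ge7$. Finally, our constants come from Theorem \ref{vojta} and a terminating search, and we give no explicit estimate for them.

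\end{document}
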